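\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\q}{/\!/}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\sgn}{sgn}
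\DeclareMathOperator{\HP}{HP}

\begin{document}
\title[Extended quotients beyond the principal series]{Extended quotients beyond the principal series of split $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aubert, Baum, Plymen and Solleveld conjectured that each Bernstein component of a quasi-split $p$-adic group is an untwisted extended quotient. We show that this is false, even for split simply connected groups. For every odd $p$ there are counterexamples in $E_7$, in $E_8$ and in infinitely many spin groups. We also establish the conjectured bijection for all components of several families of split groups, including $F_4$ and $E_6$. This decides the question for every split, simply connected, almost simple group if the residue field has order $3$ modulo $4$, and for all but four such groups if it has order $1$ modulo $4$.
\end{abstract}

\maketitle
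\tableofcontents

\section{Introduction}
Let $F$ be a finite extension of $\Q_p$, with residue field $k$ of order $q$, and let $G$ be a connected reductive $F$-group. We use one letter for an algebraic group and its $F$-points. Bernstein's theory divides the smooth dual of $G$ into components $\Irr(G)^\fs$. To each inertial class $\fs=[M,\sigma]_G$ it attaches a complex torus $T^\fs$ and a finite group $W^\fs$ acting on it. The extended quotient of the second kind is
\[
(T^\fs\q W^\fs)_2=\{(t,\tau): t\in T^\fs,\ \tau\in\Irr(W^\fs_t)\}/W^\fs .
\]
Each $t\in T^\fs$ is the twist of a unique unitary point, its \emph{unitary part}, by a positive unramified character.

The main theorem of \cite{ABPS} concerns the principal series of a split group, with a restriction on $p$. It identifies $(T^\fs\q W^\fs)_2$ with $\Irr(G)^\fs$ and with a set of enhanced Langlands parameters. Conjecture 1.1 of that paper predicts the first identification for all components of all quasi-split groups. Its precise form \cite[\S 7]{ABPS} contains the following assertion, as we recall in Section~\ref{sec:twisted}.

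\begin{conjecture}[Aubert--Baum--Plymen--Solleveld]\label{conj}
Let $G$ be quasi-split. For every $\fs$ there is a bijection $(T^\fs\q W^\fs)_2\to\Irr(G)^\fs$ such that
\begin{enumerate}
\item the image of $(t,\tau)$ is tempered if and only if $t$ is unitary;
\item its cuspidal support has the same unitary part as $t$, up to $W^\fs$.
\end{enumerate}
\end{conjecture}

We say that the conjecture holds for $G$ if it holds for all $\fs$, and that it fails for $G$ otherwise. Our main result is:

\begin{thm}\label{thm:main}
Let $p$ be odd, and let $G$ be split, simply connected and almost simple.
\begin{enumerate}
\item Suppose $q\equiv3\pmod4$. Then Conjecture~\ref{conj} fails for $G$ if and only if $G$ is $E_7$, $E_8$, or $\Spin_N$ with $N\ge11$ and $N\not\equiv2\pmod4$.
\item Suppose $q\equiv1\pmod4$. Then it fails for $E_7$, $E_8$ and $\Spin_N$ with $N\ge15$. It holds for $\SL_n$, $\Sp_{2n}$, $G_2$, $F_4$, $E_6$ and $\Spin_N$ with $N\le10$.
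\end{enumerate}
\end{thm}

Most of the positive half needs no condition on $p$ or on the centre.

\begin{thm}\label{thm:pos}
Let $p$ be arbitrary and let $G$ be split. Suppose that $G$ has semisimple rank at most $4$, or that its root system is $A_n$, $C_n$, $D_5$ or $E_6$. Then Conjecture~\ref{conj} holds for $G$.
\end{thm}

Thus, when $q\equiv3\pmod4$, no split counterexample has smaller rank than $\Spin_{11}$. For that group even the homological form of the conjecture fails. Write $\mathcal H(G)^\fs$ for the Bernstein ideal of the Hecke algebra.

\begin{thm}\label{thm:HP}
Let $q\equiv3\pmod4$ and $G=\Spin_{11}$. There is an $\fs$ for which $\HP_*(\mathcal H(G)^\fs)$ has strictly smaller Euler characteristic than $\HP_*(\cO(T^\fs)\rtimes W^\fs)$. In particular, the geometric equivalence predicted in \cite[\S 7]{ABPS} does not exist.
\end{thm}

The paper has three parts:
\begin{itemize}
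\item Part 1: The obstruction
\item Part 2: Groups which satisfy the conjecture
\item Part 3: Counterexamples
\end{itemize}

Part 1 rests on the work of Solleveld \cite{SolEnd}. For every $G$, he proved a version of Conjecture~\ref{conj} in which the extended quotient is twisted by $2$-cocycles, as proposed in \cite{ABPS2}. See \cite{SolHH,SolSurvey} for its homological and $K$-theoretic forms. The introduction of \cite{SolEnd} raises the possibility that these cocycles are trivial for all split or quasi-split groups. Theorem~\ref{thm:main} rules this out.

The cocycles were known to be trivial in the following cases:
\begin{itemize}
\item the principal series of quasi-split groups \cite{Roc,SolPS}, where \cite{SolPS} also gives the Langlands correspondence for all $p$;
\item symplectic and special orthogonal groups \cite{Hei};
\item $\GSpin$ groups \cite{BG}, and $G_2$ \cite{AX};
\item generic cuspidal supports \cite[Theorem A.1]{OS}.
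\end{itemize}
So Theorem~\ref{thm:pos} is not new for type $A$, $\Sp_{2n}$ or $G_2$. Part 2 is a partial version of the usual Whittaker normalization, used for instance in \cite{SolPS,OS}.

Nontrivial cocycles were known for non-split inner forms of $\SL_n$ \cite{CL,ABPS3}. Adler, Fintzen and Ohara \cite{AFO} found a type, in a quasi-split group, whose Hecke algebra involves a nontrivial cocycle of an infinite group; see also \cite{AuPl}. That block lies in the principal series, so it satisfies Conjecture~\ref{conj} by \cite{SolPS}.

As in \cite{CL,ABPS3}, the cocycles of Part 3 come from multiplicities in the restriction to a derived group. The device by which we produce multiplicity two is that of Adler and Prasad \cite{AP2}, who applied it to unitary groups. Restriction from $\GSpin_m$ to $\Spin_m$ is also studied in \cite{Spin}, and we claim no novelty for the existence of multiplicities as such.

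Our results have the following limits. We do not decide $\Spin_{11},\dots,\Spin_{14}$ for $q\equiv1\pmod4$, and we give no counterexample for $p=2$. The positive results give the bijection of Conjecture~\ref{conj}. They do not give a canonical choice of it, or a Langlands correspondence.

\part{The obstruction}

\section{Twisted extended quotients}\label{sec:twisted}
Let $\fs$ be an inertial class with Levi subgroup $M$. For unitary $\sigma\in T^\fs$, let $W_\sigma$ be its stabilizer in $W(G,M)=N_G(M)/M$. The reduced roots whose rank one Plancherel measure vanishes at $\sigma$ form a root system $\Sigma_\sigma$. We have
\[
W_\sigma=W(\Sigma_\sigma)\rtimes R_\sigma,
\]
where $R_\sigma$ is the Knapp--Stein group.

Let $N(\sigma)$ be the number of tempered members of $\Irr(G)^\fs$ whose cuspidal support has unitary part in $W^\fs\sigma$. Conjecture~\ref{conj} implies
\begin{equation}\label{eq:count}
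N(\sigma)=\#\{\text{conjugacy classes of }W_\sigma\}.
\end{equation}

The statement in \cite[\S7]{ABPS} does imply Conjecture~\ref{conj}. Its Property 1 is our condition (1). Its Properties 4 and 5 say that the cuspidal support attached to a point over $t$ is $h(\sqrt q)\,t$ for a cocharacter $h$, and this has the same unitary part as $t$.

Let $X$ be the torus of unramified characters of $M$. A unitary base point gives a finite covering $X\to T^\fs$. We quote Theorems A, B and D of \cite{SolEnd}. The distinction between left and right modules only inverts the cocycles, and we ignore it.

\begin{thm}[Solleveld]\label{thm:Sol}
There are a finite group $\Gamma$ acting on $X$ and a $2$-cocycle $\natural$ of $\Gamma$ with the properties below. The group $\Gamma$ is an extension of $W^\fs$ by the covering group of $X\to T^\fs$. So the stabilizer of a point over a unitary $\sigma$ is $W_\sigma$, and we write $\natural_\sigma$ for the restriction of $\natural$ to it.
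\begin{enumerate}
\item There is a bijection from $\Irr(G)^\fs$ to the set of simple modules of $\cO(X)\rtimes\C[\Gamma,\natural]$. It preserves unitary parts, and it matches tempered representations with modules whose weights are unitary.
\item The class of $\natural_\sigma$ is inflated from $R_\sigma$. Consider the finite length representations whose cuspidal supports have unitary part in $W^\fs\sigma$. Their category is equivalent to that of finite dimensional modules with real weights over $\mathbb H_\sigma\rtimes\C[R_\sigma,\natural_\sigma]$. Here $\mathbb H_\sigma$ is a graded Hecke algebra for $\Sigma_\sigma$ with positive parameters. The equivalence commutes with parabolic induction.
\end{enumerate}
\end{thm}

By Clifford theory, the simple modules in (1) correspond to orbits of pairs formed by $x\in X$ and a simple $\C[\Gamma_x,\natural]$-module. Hence
\begin{equation}\label{eq:twcount}
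N(\sigma)=\#\Irr\C[W_\sigma,\natural_\sigma].
\end{equation}
The stabilizer of $x$ lies in the stabilizer of its unitary part. So Conjecture~\ref{conj} holds for $\fs$ whenever all the $\natural_\sigma$ are coboundaries.

\section{The $R$-group}
Let $N_\sigma$ be the preimage of $W_\sigma$ in $N_G(M)$. Consider the pairs $(n,T)$, where $n\in N_\sigma$ and $T$ is an invertible operator with
\[
T\sigma(m)T^{-1}=\sigma(nmn^{-1})\qquad(m\in M).
\]
Dividing the group of such pairs by the pairs $(m,\sigma(m))$, we get a central extension
\[
1\to\C^\times\to\widetilde W_\sigma\to W_\sigma\to1 .
\]
It splits if and only if $\sigma$ extends to $N_\sigma$.

We use the theory of Harish-Chandra, Knapp, Stein and Silberger in the form given in \cite[\S2]{Art}. Let $P$ be a parabolic subgroup with Levi factor $M$. The normalized intertwining operators define a homomorphism
\[
\widetilde W_\sigma\to\End_G(I_P^G\sigma)^\times
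\]
which is the identity on $\C^\times$. The preimage of $W(\Sigma_\sigma)$ acts by scalars. Lifts of the elements of $R_\sigma$ give a basis of $\End_G(I_P^G\sigma)$.

\begin{prop}\label{prop:crit}
\begin{enumerate}
\item If every unitary $\sigma\in T^\fs$ extends to $N_\sigma$, then Conjecture~\ref{conj} holds for $\fs$.
\item Suppose that two commuting elements of some $W_\sigma$ have lifts to $\widetilde W_\sigma$ which do not commute. Then two commuting elements of $R_\sigma$ give noncommuting basis elements of $\C[R_\sigma,\natural_\sigma]$. Moreover \eqref{eq:count} is false, so the conjecture fails for $\fs$.
\end{enumerate}
\end{prop}
\begin{proof}
Under Theorem~\ref{thm:Sol}(2), $I_P^G\sigma$ corresponds to the module induced from the character $0$ of the polynomial subalgebra. The $\mathbb H_\sigma$-module $M_0$ induced from that character is simple, by Kato's criterion \cite[\S2]{KR}, because the parameters are nonzero. The action of $R_\sigma$ on $\mathbb H_\sigma$ descends to $M_0$. So our module is $M_0\otimes\C[R_\sigma,\natural_\sigma]$ and, up to taking the opposite algebra,
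\begin{equation}\label{eq:End}
\End_G(I_P^G\sigma)\cong\C[R_\sigma,\natural_\sigma].
\end{equation}

(1) If $\sigma$ extends, the left side of \eqref{eq:End} is $\C[R_\sigma]$. The right side then has a one-dimensional module, which means that $\natural_\sigma$ is a coboundary.

(2) Call an element of a finite group regular, for a given cocycle, if its basis element in the twisted group algebra commutes with those of its whole centralizer. By Schur's theorem, the number of simple modules is the number of regular conjugacy classes.

The two given elements have commuting images in $R_\sigma$, and the corresponding operators on $I_P^G\sigma$ do not commute. So the left side of \eqref{eq:End} has fewer simple modules than $R_\sigma$ has classes. Hence some element of $R_\sigma$ is not regular for $\natural_\sigma$. It is not regular in $W_\sigma$ either, and \eqref{eq:twcount} contradicts \eqref{eq:count}.
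\end{proof}

\part{Groups which satisfy the conjecture}

\section{Pinned automorphisms}
From now on $G$ is split. Choose a pinning $(B,T,(X_\alpha))$ for which $M$ is standard, and identify $W(G,M)$ with the stabilizer of the simple roots of $M$ in the Weyl group. Let $n(w)$ be the Tits lift of $w\in W(G,M)$. Then $\Ad n(w)$ preserves the pinning of $M$ \cite[9.3.5]{Spr}. By \cite[Lemma 2.1.A]{LS},
\begin{equation}\label{eq:Tits}
n(w)n(w')=t(w,w')\,n(ww'),\qquad t(w,w')=\prod\alpha^\vee(-1),
\end{equation}
where $\alpha$ runs over the positive roots with $w^{-1}\alpha<0$ and $(ww')^{-1}\alpha>0$.

\begin{lem}\label{lem:pinned}
The elements $t(w,w')$ are central in $M$. Suppose that for $w\in W_\sigma$ we can choose $(n(w),T_w)$ in $\widetilde W_\sigma$ so that $T_wT_{w'}=T_{ww'}$. Then $\sigma$ extends to $N_\sigma$.
\end{lem}
\begin{proof}
Partition the roots outside $M$ according to their restriction to the connected centre of $M$. Each class $a$ consists of roots of one sign, and $W(G,M)$ permutes the classes. The cocharacter $\sum_{\alpha\in a}\alpha^\vee$ is fixed by the Weyl group of $M$, so its value $z_a$ at $-1$ is central in $M$. The product in \eqref{eq:Tits} is the product of the $z_a$ over the classes with $a>0$, $w^{-1}a<0$, $(ww')^{-1}a>0$.

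Let $\omega$ be the central character of $\sigma$. The sign $\omega(z_a)$ is unchanged by $a\mapsto-a$ and by $W_\sigma$. Put $c_a=1$ if it is $1$, and $c_a=\sqrt{-1}$ otherwise. Define
\[
b(w)=\prod_{a>0,\ w^{-1}a<0}c_a .
\]
Regard inversion sets as sets of pairs $\pm a$. The inversion set of $ww'$ is the symmetric difference of that of $w$ and the $w$-translate of that of $w'$. The intersection of these two sets is the index set in \eqref{eq:Tits}. Therefore $b(w)b(w')=\omega(t(w,w'))\,b(ww')$, and $m\,n(w)\mapsto b(w)\sigma(m)T_w$ is a representation of $N_\sigma$.
\end{proof}

Suppose that the simply connected cover of the derived group of $M$ is
\[
M_{sc}=H\times\prod\nolimits_i\SL_{a_i},
\]
where $H$ is trivial, or almost simple and not of type $A$. Let $U'$ be the standard maximal unipotent subgroup of $\prod_i\SL_{a_i}$. The restriction of $\sigma$ to $M_{sc}$ is a finite direct sum of irreducible supercuspidal representations \cite{Sil}.

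\begin{lem}\label{lem:Whit}
Suppose that $W_\sigma$ acts trivially on the Dynkin diagram of $H$, and that
\begin{equation}\label{eq:one}
\dim\Hom_{H\times U'}(\sigma,\pi\otimes\psi')\le1
\end{equation}
for all $\pi\in\Irr(H)$ and all generic characters $\psi'$ of $U'$. Then $\sigma$ extends to $N_\sigma$.
\end{lem}
\begin{proof}
Every supercuspidal representation of $\SL_a$ is generic for some character. So for suitable $\pi,\psi'$ there is a nonzero $f$ in the space \eqref{eq:one}. Choose the pinning so that $\psi'(\exp(xX_\alpha))$ is the same function of $x$ for all simple roots $\alpha$ of $U'$.

For $w\in W_\sigma$, the automorphism $\Ad n(w)$ now fixes $H$ pointwise and preserves $(U',\psi')$. Hence $f\circ T_w$ is a multiple of $f$. Normalize $T_w$ by $f\circ T_w=f$. The operators $T_wT_{w'}$ and $T_{ww'}$ are proportional and both fix $f$, so they are equal. Apply Lemma~\ref{lem:pinned}.
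\end{proof}

\section{Main result (the groups in Theorem~\ref{thm:pos})}\label{sec:pos}
\begin{lem}\label{lem:Sp}
If $H$ is trivial, symplectic or $G_2$, then $\sigma$ extends to $N_\sigma$.
\end{lem}
\begin{proof}
The diagram of $H$ has no nontrivial automorphism, so only \eqref{eq:one} needs proof. Let $M_1=H_1\times\prod_i\GL_{a_i}$, where $H_1$ is trivial, $\GSp$ or $G_2$ respectively. Choose $\sigma_1\in\Irr(M_1)$ whose restriction to $M_{sc}$ has a constituent in common with that of $\sigma$. Restriction from $\GSp$ to $\Sp$ is multiplicity free \cite{AP1}, and Whittaker models for $\GL_a$ are unique. Hence \eqref{eq:one} holds with $\sigma_1$ in place of $\sigma$.

It remains to embed $\sigma$ in $\sigma_1$ as a representation of $M_{sc}$. The map $M_1\to M_{ad}$ is onto on $F$-points. So the fibre product $J=M\times_{M_{ad}}M_1$ maps onto $M$. The image of $M_{sc}$ in $J$ contains all commutators. Therefore $J$ acts on the nonzero finite dimensional space $\Hom_{M_{sc}}(\sigma,\sigma_1)$ through an abelian group, and it has an eigenvector there. The kernel of this eigenvector is $J$-stable, hence zero.
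\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
By Proposition~\ref{prop:crit} it suffices to extend every $\sigma$ to $N_\sigma$. If $M$ has semisimple corank at most one, then $W_\sigma$ has order at most two and $\widetilde W_\sigma$ splits.

Suppose that the corank is at least two. For the listed groups, Lemma~\ref{lem:Sp} covers every such $M$ except the Levi subgroup of type $D_4$ in $E_6$. In that case $W(G,M)\cong S_3$ \cite{How}. Every subgroup of $S_3$ has trivial Schur multiplier, so $\widetilde W_\sigma$ splits again.
\end{proof}

\section{Spin groups in dimension $2$ modulo $4$}
We recall some facts about $\GSpin$ groups; see for example \cite{BG}. The group $\widetilde G=\GSpin_N$ contains a central $\Gm$. Its spinor norm $\nu$ is the squaring map on this $\Gm$, and $\ker\nu=\Spin_N$. A Levi subgroup has the form
\[
\widetilde M=\prod\nolimits_i\GL_{a_i}\times\GSpin_m,\qquad
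\nu(g,h)=\prod\nolimits_i\det(g_i)\cdot\nu(h).
\]
The factor $\GL_{a_i}$ acts on a pair of dual isotropic subspaces $V_i,V_{-i}$, which we call blocks. For $\widetilde\sigma\in\Irr(\widetilde M)$, the commutant of the restriction to $\ker\nu$ has dimension equal to the number of characters $\chi$ of $F^\times$ with $\widetilde\sigma\otimes\chi\nu\cong\widetilde\sigma$ \cite[\S2]{GK}.

\begin{prop}\label{prop:2mod4}
Let $q\equiv3\pmod4$ and $N\equiv2\pmod4$. Then Conjecture~\ref{conj} holds for $G=\Spin_N$.
\end{prop}
\begin{proof}
Let $\chi_0$ be the unramified quadratic character. If $m\equiv2\pmod4$, the volume element in the centre of $\GSpin_m$ has spinor norm $-1$ modulo squares. Since $-1$ is not a square,
\begin{equation}\label{eq:centre}
\chi\nu\text{ is trivial on the centre of }\GSpin_m\ \Longrightarrow\ \chi\in\{1,\chi_0\}.
\end{equation}

We show that each $\sigma$ extends to $N_\sigma$. Write $M=\widetilde M\cap G$, and let $\sigma$ lie in the restriction of $\widetilde\sigma=\bigotimes_i\tau_i\otimes\sigma_0$. By Lemma~\ref{lem:Sp} we may assume $m\ge8$. The group $W(G,M)$ permutes the blocks. Let $I$ be the set of blocks of odd dimension, and let $d(w)\in\Z/2$ be the parity of $w$ as a permutation of $I$. Then $\Ad n(w)$ acts on $\GSpin_m$ by $\theta^{d(w)}$, where $\theta$ is the pinned outer involution coming from the orthogonal group.

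\emph{Case 1: $I$ is empty.} Then $d=0$ and $m\equiv2\pmod4$. By \eqref{eq:centre}, the commutant of $\sigma_0|_{\Spin_m}$ has dimension at most two, so this restriction is multiplicity free. Thus \eqref{eq:one} holds, and Lemma~\ref{lem:Whit} applies.

\emph{Case 2: $I$ is not empty.} If $\widetilde\sigma\otimes\chi\nu\cong\widetilde\sigma$, then comparison of central characters gives $\chi^2=1$ and $\chi^{a_i}=1$ for all $i$. So $\chi=1$, and $\widetilde\sigma|_M=\sigma$. For $w\in W_\sigma$ there is therefore a unique $\chi_w$ with
\[
\widetilde\sigma\circ\Ad n(w)\cong\widetilde\sigma\otimes\chi_w\nu .
\]
As $n(w)$ fixes the centre of $\widetilde G$, \eqref{eq:centre} gives $\chi_w\in\{1,\chi_0\}$. We obtain a homomorphism
\[
f\colon W_\sigma\to(\Z/2)^2,\qquad f(w)=(d(w),\chi_w).
\]

Take $\psi'$ adapted to the pinning. The space of $(U',\psi')$-coinvariants of $\widetilde\sigma$ is $\sigma_0$. On it, $T_w$ induces an operator which intertwines $\sigma_0$ with $(\sigma_0\circ\theta^{d(w)})\otimes\chi_w\nu$. This operator is determined by $f(w)$ up to a scalar. So we can normalize the $T_w$ in such a way that their cocycle is pulled back from $f(W_\sigma)$. By Lemma~\ref{lem:pinned} it suffices to prove that the pullback is a coboundary. This is clear if $f(W_\sigma)$ is cyclic, so assume that $f$ is onto.

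For $V\in I$, let $\lambda_V$ be the unique central cocharacter of $\widetilde M$ with the following two properties. It acts by $x$ on $V$, by $x^{-1}$ on the dual block, and trivially on the remaining summands. It satisfies $\nu(\lambda_V(x))=x^{\dim V}$. Let $\omega_V$ be the pullback along $\lambda_V$ of the central character of $\widetilde\sigma$. Since $w\lambda_V=\lambda_{wV}$ and $\dim V$ is odd, we have $\omega_{wV}=\omega_V\chi_w$.

Fix a uniformizer $\varpi$ and a decomposition $\C^\times=\Omega\sqcup-\Omega$. Put
\[
I_\pm=\{V\in I:\omega_V(\varpi)\in\pm\Omega\}.
\]
Then $w$ preserves $I_+$ and $I_-$ if $\chi_w=1$, and interchanges them otherwise. Fix a bijection $I_+\cong I_-$ and take the parities of the two resulting permutations. This gives a homomorphism from $W_\sigma$ to the dihedral group $\Z/2\wr\Z/2$ of order $8$. Both $d$ and $\chi_w$ factor through it. Every class in $H^2((\Z/2)^2,\C^\times)$ becomes trivial on this dihedral group, which finishes the proof.
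\end{proof}

\part{Counterexamples}

\section{Anticommuting twists}\label{sec:anti}
Throughout Part 3, $p$ is odd. Let $\sigma$ be a representation of a group $J$, and let $\xi$ be a character of $J$. A \emph{$\xi$-intertwiner} is an invertible operator $A$ with $A\sigma(g)A^{-1}=\xi(g)\sigma(g)$ for all $g\in J$. We say that $\xi$ and $\xi'$ \emph{anticommute on} $\sigma$ if there are a $\xi$-intertwiner $A$ and a $\xi'$-intertwiner $A'$ with $AA'=-A'A$.

This property survives restriction, and tensoring with any representation. It also survives compact induction from an open subgroup, for characters defined on the larger group. Indeed, $A$ induces the intertwiner $f\mapsto(g\mapsto\xi(g)^{-1}Af(g))$.

\begin{lem}\label{lem:fail}
Let $\sigma$ be an irreducible unitary supercuspidal representation of $M$, and let $n,n'\in N_G(M)$ commute. Suppose that
\[
\sigma(nmn^{-1})=\xi(m)\sigma(m),\qquad\sigma(n'mn'^{-1})=\xi'(m)\sigma(m),
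\]
where $\xi$ and $\xi'$ anticommute on $\sigma$. Then Conjecture~\ref{conj} fails for $[M,\sigma]_G$.
\end{lem}
\begin{proof}
The elements $(n,A)$ and $(n',A')$ of $\widetilde W_\sigma$ have commutator $-1$. Apply Proposition~\ref{prop:crit}(2).
\end{proof}

We obtain our representations from the first step of Yu's construction \cite{Yu,Fin}. Let $L$ be a split group whose dual root datum has no odd torsion prime. The input is as follows.
\begin{itemize}
\item A tame twisted Levi subgroup $L^0\subset L$ with $Z(L^0)/Z(L)$ anisotropic.
\item A vertex $x$ of the reduced building of $L^0$, with stabilizer $K^0$, and an irreducible representation $\rho$ of $K^0/L^0_{x,0+}$ which is cuspidal on the parahoric subgroup.
\item A character $\phi$ of $L^0$ of depth $r>0$, trivial on $Z(L)$, which is generic.
\end{itemize}
Generic means that $\phi$ is represented in depth $r$ by an $L^0$-invariant linear form $\ell$ such that $\ell(d\gamma^\vee(1))$ has valuation $-r$ for all roots $\gamma$ of $L$ outside $L^0$. Yu's second genericity condition is automatic here \cite[Lemma 8.1]{Yu}.

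The output is a representation $\kappa$ of $K=K^0L_{x,r/2}$ such that
\[
\sigma=\text{c-}\Ind_K^L(\rho\otimes\kappa)
\]
is irreducible and supercuspidal. Here $\rho$ is extended trivially on $L_{x,r/2}$. The centre of $L$ acts on $\sigma$ as it does on $\rho$.

\begin{lem}\label{lem:Yu}
Quadratic characters of $L$ which anticommute on $\rho$ also anticommute on $\sigma$.
\end{lem}
\begin{proof}
They are trivial on the pro-$p$ group $L_{x,r/2}$, so they anticommute on $\rho$ as a representation of $K$. Now tensor with $\kappa$ and induce.
\end{proof}

We fix some notation. Let $\varpi$ be a uniformizer and $u$ a nonsquare unit. Put
\[
\delta_1=\sqrt\varpi,\qquad\delta_2=\sqrt{u\varpi},\qquad E_j=F(\delta_j).
\]
Let $\chi_j$ be the quadratic character with kernel $\Nm(E_j^\times)$. The two norm groups generate $F^\times$ and intersect in $F^{\times2}$. Embed both fields in the quaternion division algebra $D$.

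Let $\psi$ be an additive character which is trivial on $\varpi\mathfrak o_F$ but not on $\mathfrak o_F$. Choose a character $\phi_j$ of $E_j^\times/F^\times$ with $\phi_j(1+a\delta_j)=\psi(a)$ for $a\in\mathfrak o_F$. It has depth $1/2$. It is represented by the linear form $(2\delta_j)^{-1}d\alpha$, where $\alpha(y)=y/\bar y$ is the root of this torus in $D^\times/F^\times$. The residue of $\delta_2/\delta_1$ does not lie in $k$. Hence, for integers $a,b$ not both divisible by $p$,
\begin{equation}\label{eq:val}
\frac a{2\delta_1}+\frac b{2\delta_2}\quad\text{has valuation }-\tfrac12 .
\end{equation}

\section{A supercuspidal representation of $\GSpin_m$}
Let $k_2/k$ be the quadratic extension, let $\sgn$ be the quadratic character of $k^\times$, and let $\vartheta$ be a character of $k_2^\times$ of order $2(q-1)$. Then
\[
\vartheta^q=\vartheta\cdot(\sgn\circ\Nm)\ne\vartheta,\qquad\vartheta(-1)=(-1)^{(q+1)/2}.
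\]

\begin{lem}\label{lem:finite}
Let $\bar V$ be a nondegenerate quadratic space over $k$ of dimension $d\le4$, non-split if $d$ is even. If $d=4$, assume $q\equiv1\pmod4$. Let $v\in\bar V$ be non-isotropic. Then $\GSpin(\bar V)$ has an irreducible cuspidal representation $\bar\rho$, on which $k^\times$ acts by $\vartheta$, such that
\[
\bar\rho\circ\Ad(v)\cong\bar\rho\otimes(\sgn\circ\nu).
\]
\end{lem}
\begin{proof}
Up to inner automorphisms, $\Ad(v)$ does not depend on $v$.

For $d=1$ the group is $k^\times$ and $\nu$ is squaring. For $d=2$ it is $k_2^\times$, with $\nu=\Nm$ and $\Ad(v)$ the Frobenius. In both cases take $\vartheta$.

For $d=3$ the group is $\GL_2(k)$, with $\nu=\det$ and $\Ad(v)$ inner. Take the cuspidal representation attached to $\{\vartheta,\vartheta^q\}$. Twisting by $\sgn\circ\det$ preserves this pair.

For $d=4$ the group is
\[
\{g\in\GL_2(k_2):\det g\in k^\times\}=\SL_2(k_2)\cdot Z',\qquad Z'=\{z\in k_2^\times:z^2\in k^\times\}.
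\]
Here $\nu=\det$ and $\Ad(v)$ is the Frobenius. The group $\SL_2(k_2)$ has two cuspidal representations of dimension $(q^2-1)/2$. They are distinguished by the characters of the unipotent subgroup which they contain, so the Frobenius fixes each. In both, $-1$ acts by $(-1)^{(q^2+1)/2}=-1$, and this equals $\vartheta(-1)$.

Extend one of them by a character $\zeta$ of $Z'$ which agrees with $\vartheta$ on $k^\times$. For $z\in Z'\setminus k^\times$ we have $z^q=-z$, and $z^2$ is a nonsquare in $k$. Thus $\zeta(z^q)=\zeta(z)\sgn(z^2)$ for all $z\in Z'$, as required.
\end{proof}

\begin{prop}\label{prop:GSpin}
Let $m\in\{7,8,9\}$, or let $m=10$ and $q\equiv1\pmod4$. The split group $\GSpin_m$ has an irreducible unitary supercuspidal representation $\sigma_m$ on which $\chi\nu$ and $\chi'\nu$ anticommute, for any two distinct nontrivial quadratic characters $\chi,\chi'$ of $F^\times$.
\end{prop}
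\begin{proof}
\emph{Step 1. The quadratic space.} Let $\cN$ be the norm form of the unramified quadratic extension. Let $V'$ be a unimodular lift of the space $\bar V$ of Lemma~\ref{lem:finite}, with $d=m-6$. Put
\[
V_0=V'\perp\varpi\cN,\qquad V=V_0\perp D,
\]
where $D\cong\cN\perp\varpi\cN$ carries the reduced norm. The space $\cN\perp\cN$ is hyperbolic, and $V'\perp\cN$ has maximal Witt index. So $\GSpin(V)$ is the split group $\GSpin_m$.

\emph{Step 2. Depth zero.} The decomposition of $V_0$ defines a point $x$ in the building of $\GSpin(V_0)$, whose reductive quotient has $k$-points
\[
(\GSpin(\bar V)\times k_2^\times)/k^\times .
\]
It is a vertex, because neither summand reduces to a hyperbolic plane. Let $K_0$ be its stabilizer, and let $K_1\subset K_0$ be the subgroup on which $\nu$ has even valuation. Then $K_1$ is the product of $F^\times$ and the parahoric subgroup. It has index two in $K_0$. The other coset contains $vv'$, where $v\in V'$ and $v'\in\varpi\cN$ are primitive integral vectors with non-isotropic reductions. This element acts by $\Ad(v)$ on $\GSpin(\bar V)$ and by the Frobenius on $k_2^\times$.

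Let $\rho_1=\bar\rho\otimes\vartheta$, a representation of $K_1$ on which $\varpi$ acts trivially, and let $\rho_1'$ be its conjugate by $vv'$. Lemma~\ref{lem:finite} gives
\[
\rho_1'\cong\rho_1\otimes\chi_1\nu\not\cong\rho_1 .
\]
The inequivalence is visible on $k_2^\times$. Hence $\rho_0=\Ind_{K_1}^{K_0}\rho_1$ is irreducible, with restriction $\rho_1\oplus\rho_1'$ to $K_1$.

Let $\chi_0$ be the unramified quadratic character. The operator which is $1$ on $\rho_1$ and $-1$ on $\rho_1'$ is a $\chi_0\nu$-intertwiner. There is also a $\chi_1\nu$-intertwiner, and it must interchange the two summands. These two operators anticommute, and each anticommutes with their product. So all the required pairs anticommute on $\rho_0$.

\emph{Step 3. Positive depth.} We have
\[
\GSpin(D)=\{(y_1,y_2)\in D^\times\times D^\times:\Nrd y_1=\Nrd y_2\},\qquad\nu=\Nrd y_1 .
\]
Let $Y$ be the maximal torus defined by $y_j\in E_j^\times$. Then $\nu(Y)\subset F^{\times2}$, so every $\chi\nu$ with $\chi^2=1$ is trivial on $Y$. The centralizer of $Y$ in $L=\GSpin(V)$ is
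\[
L^0=(\GSpin(V_0)\times Y)/\Gm .
\]
This is a tame twisted Levi subgroup with $Z(L^0)/Z(L)$ anisotropic.

Put $\phi=\phi_1(y_1)\phi_2(y_2)$. In standard coordinates, the roots of $\GSpin(D)$ are $\pm\alpha_1,\pm\alpha_2$ with $\alpha_1=e_1-e_2$ and $\alpha_2=e_1+e_2$. A root $\gamma$ outside $L^0$ involves $e_1$ or $e_2$. So the integers $\langle\alpha_j,\gamma^\vee\rangle$ lie in $\{0,\pm1,\pm2\}$ and are not both zero. By \eqref{eq:val}, $\phi$ is generic.

Choose a character $\zeta$ of $Y$, of finite order prime to $p$, which agrees on $F^\times$ with the central character of $\rho_0$. Apply Lemma~\ref{lem:Yu} to the representation $\rho=\rho_0\otimes\zeta$ of $K^0=K_0Y$. The resulting representation has a central character of finite order, so it is unitary.
\end{proof}

\section{Main result (spin groups)}\label{sec:spin}
Let $\tau$ be the depth zero supercuspidal representation of $\GL_2(F)$ attached to $\vartheta$, with $\varpi$ acting trivially. Its inducing representation is stable under twisting by $\chi\circ\det$ for every quadratic $\chi$. So $\tau$ has a $(\chi\circ\det)$-intertwiner $B_\chi$. These operators commute up to scalars and preserve the line of Whittaker functionals. Therefore they commute.

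\begin{prop}\label{prop:spin}
Let $m$ be as in Proposition~\ref{prop:GSpin} and let $j\ge0$. Let $r=2$ if $q\equiv3\pmod4$, and $r=4$ if $q\equiv1\pmod4$. Then Conjecture~\ref{conj} fails for $\Spin_N$ with $N=m+2r+4j$.
\end{prop}
\begin{proof}
Let $S$ be a split maximal torus of $\GSpin_{2r}$, and let $\omega$ be the character by which $F^\times$ acts on $\sigma_m$. We claim that there are
\begin{itemize}
\item distinct nontrivial quadratic characters $\chi,\chi'$ of $F^\times$,
\item a unitary character $\mu$ of $S$ extending $\omega$,
\item commuting elements $n,n'\in\Spin_{2r}$ which normalize $S$,
\end{itemize}
such that
\begin{equation}\label{eq:mu}
\mu\circ\Ad(n)=\mu\cdot\chi\nu,\qquad\mu\circ\Ad(n')=\mu\cdot\chi'\nu .
\end{equation}

Let $r=2$. View $\GSpin_4$ as the group of pairs in $\GL_2\times\GL_2$ with equal determinants, and write $s\in S$ as $(\mathrm{diag}(a,b),\mathrm{diag}(a',b'))$. As $q\equiv3\pmod4$, the nontrivial quadratic characters take both values at $-1$. So we can choose $\chi,\chi'$ with $\chi\chi'(-1)=\omega(-1)$. Then $\omega=\chi\chi'\mu_0^2$ for a unitary character $\mu_0$. Put
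\[
\mu(s)=\chi(a)\chi'(a')\mu_0(\nu(s)),
\]
and let $n,n'$ be Weyl elements in the two factors $\SL_2$.

Let $r=4$. Regard $S$ as the diagonal torus of the Levi subgroup $\GL_4\times\Gm$, so that $\nu(s)=s_1s_2s_3s_4z^2$. For any choice of $\chi,\chi'$ put
\[
\mu(s)=\chi(s_2s_4)\chi'(s_3s_4)\omega(z).
\]
Let $n,n'\in\SL_4$ be the permutation matrices of $(12)(34)$ and $(13)(24)$. In both cases \eqref{eq:mu} is immediate.

Now consider the Levi subgroup of $\GSpin_N$ and its representation
\[
\widetilde M=\GL_2^{\,j}\times(S\times\GSpin_m)/\Gm,\qquad
\widetilde\sigma=\tau^{\otimes j}\otimes\mu\otimes\sigma_m .
\]
Put $M=\widetilde M\cap\Spin_N$. The torus $S$ is central in $\widetilde M$, and $\nu(S)=F^\times$. So $\widetilde M=MS$, and $\sigma=\widetilde\sigma|_M$ is irreducible. It is unitary and supercuspidal.

The elements $n,n'$ commute with $\GL_2^{\,j}$ and with $\GSpin_m$. For $(g,s,h)\in M$ we have $\prod_i\det g_i\cdot\nu(s)\nu(h)=1$. So \eqref{eq:mu} shows that conjugation by $n$ multiplies $\sigma$ by
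\[
\xi(g,s,h)=\chi(\nu(s))=\prod\nolimits_i\chi(\det g_i)\cdot\chi(\nu(h)).
\]
Likewise $n'$ multiplies $\sigma$ by the character $\xi'$ formed with $\chi'$. Let $A,A'$ be anticommuting intertwiners for $\chi\nu,\chi'\nu$ on $\sigma_m$. Then $B_\chi^{\otimes j}\otimes A$ and $B_{\chi'}^{\otimes j}\otimes A'$ are anticommuting intertwiners for $\xi,\xi'$. Lemma~\ref{lem:fail} applies.
\end{proof}

For $q\equiv3\pmod4$ this gives all $N\ge11$ with $N\not\equiv2\pmod4$. For $q\equiv1\pmod4$ it gives all $N\ge15$.

\section{Main result ($E_7$ and $E_8$)}
Let $L$ be a split group with derived group $H=\Spin_8$, whose centre is a split torus $S$. A character $c\colon Z(H)\to\mu_2$ defines a homomorphism
\[
\nu_c\colon L\to H_{ad}\to H^1(F,Z(H))\xrightarrow{\ c\ }H^1(F,\mu_2)=F^\times/F^{\times2}.
\]

\begin{prop}\label{prop:D4}
Let $c_1,c_2$ be distinct nontrivial characters of $Z(H)$, and let $\omega$ be a character of $S$ of finite order prime to $p$. Then $L$ has an irreducible supercuspidal representation $\sigma_L$, with central character $\omega$, on which $\chi_1\nu_{c_1}$ and $\chi_2\nu_{c_2}$ anticommute.
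\end{prop}
\begin{proof}
\emph{Step 1. The twisted Levi subgroup.} The space $D\perp D$ is hyperbolic, so $H=\Spin(D\perp D)$. Write $D^1=\SL_1(D)$. We get a map $(D^1)^4\to H$ whose kernel is generated by $(-1,-1,-1,-1)$. Number the factors $0,1,2,3$, with roots $\pm\alpha_j$. The other roots of $H$ are $\frac12(\pm\alpha_0\pm\alpha_1\pm\alpha_2\pm\alpha_3)$. Hence the preimage of $Z(H)$ is
\[
Z_e=\{a\in\mu_2^4:a_0a_1a_2a_3=1\}.
\]
The nontrivial characters of $Z(H)$ are $a\mapsto a_0a_j$ for $j=1,2,3$. After renumbering, $c_j(a)=a_0a_j$ for $j=1,2$.

Put $E_3=E_1$ and $\phi_3=\phi_1$, and let $E_j^1$ be the norm one torus. Let $L^0\subset L$ be the preimage of
\[
(D^1\times E_1^1\times E_2^1\times E_3^1)/Z_e\subset H_{ad}.
\]
It is the centralizer of a tame anisotropic torus, it has derived group $D^1$, and it is compact modulo $S$. An element $g\in L^0$ has components $g_0\in D^\times/F^\times$ and $g_j\in E_j^\times/F^\times$ for $j=1,2,3$. Let $\nu_j(g)\in F^\times/F^{\times2}$ be the norm of $g_j$.

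Galois cohomology for $Z_e\subset\mu_2^4$, together with Hilbert's Theorem 90 for $S$, gives two facts. The tuples $(g_j)$ which occur are those with $\nu_0\nu_1\nu_2\nu_3=1$. Moreover $\nu_{c_j}=\nu_0\nu_j$ on $L^0$. It follows that $L^0\to D^\times/F^\times$ is onto, and that
\begin{equation}\label{eq:nu0}
\chi_j\nu_{c_j}=\chi_j\nu_0\quad\text{on }L^0\qquad(j=1,2).
\end{equation}

Put $\phi=\prod_{j=1}^3\phi_j(g_j)$. For a root $\gamma$ outside $L^0$, the relevant number is \eqref{eq:val} with
\[
a=\langle\alpha_1+\alpha_3,\gamma^\vee\rangle,\qquad b=\langle\alpha_2,\gamma^\vee\rangle .
\]
Either $b\in\{\pm1,\pm2\}$, or $b=0$ and $a=\pm2$. So $\phi$ is generic.

\emph{Step 2. Depth zero.} Let $Z^0$ be the centre of $L^0$. Then $\ker\nu_0=D^1Z^0$ and $D^1\cap Z^0=\{\pm1\}$. The group $D^1$ maps onto the norm one subgroup of $k_2^\times$. Let $\epsilon$ be the pullback to $D^1$ of the quadratic character of that subgroup.

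The element $-1\in D^1$ is not central in $H$, so it is not in $S$. Hence there is a character $\zeta$ of $Z^0$, of finite order prime to $p$, with $\zeta|_S=\omega$ and $\zeta(-1)=\epsilon(-1)$. Then $\epsilon\zeta$ is an $L^0$-invariant character of $\ker\nu_0$. It gives an alternating pairing $(g,h)\mapsto\epsilon([g,h])$ on $L^0/\ker\nu_0\cong(\Z/2)^2$.

Commutators in $L^0$ can be computed in $D^\times$. Let $y\in D^\times$ be a root of unity of order $q^2-1$, and let $\Pi$ be a uniformizer of $D$ with $\Pi y\Pi^{-1}=y^q$. Then $\epsilon([\Pi,y])=\epsilon(y^{q-1})=-1$. So the pairing is nondegenerate, and $L^0$ has a unique irreducible representation $\rho$ above $\epsilon\zeta$. It has dimension two, and it is trivial on pro-$p$ subgroups.

For $g\in L^0$, the operator $\rho(g)$ is an intertwiner for the character $h\mapsto\epsilon([g,h])$. Therefore $\chi_1\nu_0$ and $\chi_2\nu_0$ anticommute on $\rho$. By \eqref{eq:nu0}, we may now apply Lemma~\ref{lem:Yu} with $K^0=L^0$.
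\end{proof}

\begin{prop}\label{prop:E}
Conjecture~\ref{conj} fails for the split simply connected groups $E_7$ and $E_8$.
\end{prop}
\begin{proof}
Use the standard coordinates on the lattice $\Lambda$ of $E_8$, and identify roots with coroots. Let $H\cong\Spin_8$ be the subgroup with roots $\pm e_i\pm e_j$ for $i<j\le4$. Put
\[
\beta_1=e_5-e_6,\quad\beta_2=e_5+e_6,\quad\beta_3=e_7-e_8,\quad\beta_4=e_7+e_8 .
\]
The four corresponding copies $\SL_2^{(i)}$ of $\SL_2$ commute with each other and with $H$. The vectors $\beta_1,\beta_2,\beta_3$ are a basis of a primitive sublattice of $\Lambda$. Let $S$ be the corresponding split torus.

The centralizer of $S$ in $E_8$ is the Levi subgroup $M_8$ with derived group $H\times\SL_2^{(4)}$. Its centre is connected, so it equals $S$. The roots orthogonal to $\beta_4$ generate the simply connected group $E_7$. The centralizer of $S$ in $E_7$ is the Levi subgroup $L=HS$, which also has centre $S$.

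For $i=1,2$, the root $\beta_i$ extends to a character of $M_8$. Let $n_i\in\SL_2^{(i)}$ be a Weyl element. Then $n_1,n_2$ are commuting elements of $E_7$, and
\begin{equation}\label{eq:ni}
n_i\,m\,n_i^{-1}=\beta_i^\vee(\beta_i(m))^{-1}\,m\qquad(m\in M_8).
\end{equation}

Let $\lambda_1=\frac12(e_1+e_2+e_3-e_4)$ and $\lambda_2=\frac12(e_1+e_2+e_3+e_4)$. These weights restrict to distinct nontrivial characters $c_1,c_2$ of $Z(H)$. We have $\lambda_i+\frac12(\beta_i+\beta_4)\in\Lambda$, and $\beta_4$ is trivial on the split maximal torus of $L$. So on that torus $\beta_i$ agrees, modulo squares, with the character $2\lambda_i$ of the adjoint torus of $H$. The latter is $\nu_{c_i}$ modulo squares. Since $L$ is generated by this torus and $H$,
\[
\chi_i\beta_i=\chi_i\nu_{c_i}\quad\text{on }L .
\]

Let $\omega$ be a character of $S$, of finite order prime to $p$, with
\[
\omega\circ\beta_1^\vee=\chi_1,\qquad\omega\circ\beta_2^\vee=\chi_2 .
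\]
Take $\sigma_L$ from Proposition~\ref{prop:D4}. By \eqref{eq:ni}, conjugation by $n_i$ multiplies $\sigma_L$ by $\chi_i\beta_i$. These two characters anticommute on $\sigma_L$, so Lemma~\ref{lem:fail} settles $E_7$.

For $E_8$, let $\tau^+$ be a constituent of $\tau|_{\SL_2}$, with $\tau$ as in Section~\ref{sec:spin}. The four operators $B_\chi$ commute, so this restriction has four inequivalent constituents. The stabilizer of $\tau^+$ in $\mathrm{PGL}_2(F)$ is therefore the image of $\SL_2(F)$. Its stabilizer in $M_8$ is the normal subgroup $M'=L(F)\cdot\SL_2^{(4)}(F)$ of finite index.

The two factors of $M'$ meet in the group generated by
\[
z=\beta_4^\vee(-1)=\beta_1^\vee(-1)\beta_2^\vee(-1)\beta_3^\vee(-1).
\]
The character $\omega\circ\beta_3^\vee$ was unconstrained, so we can choose it so that $\omega(z)=\tau^+(-1)$. By Mackey's criterion,
\[
\sigma=\Ind_{M'}^{M_8}(\sigma_L\otimes\tau^+)
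\]
is irreducible. It is supercuspidal and has central character $\omega$, so it is unitary. The characters $\chi_i\beta_i$ are trivial on $\SL_2^{(4)}$. Hence they anticommute on $\sigma_L\otimes\tau^+$, and then on $\sigma$. By \eqref{eq:ni}, Lemma~\ref{lem:fail} applies again.
\end{proof}

Theorem~\ref{thm:main} now follows from Theorem~\ref{thm:pos} and Propositions~\ref{prop:2mod4}, \ref{prop:spin} and~\ref{prop:E}.

\section{Periodic cyclic homology}
\begin{proof}[Proof of Theorem~\ref{thm:HP}]
Let $\fs=[M,\sigma]_G$ be as in the proof of Proposition~\ref{prop:spin}, with $m=7$, $r=2$, $j=0$. Keep the notation of Theorem~\ref{thm:Sol}, and let $[\gamma]$ denote the basis element of $\C[\Gamma,\natural]$ for $\gamma\in\Gamma$. By \cite{SolHH,SolTw},
\[
\HP_*(\mathcal H(G)^\fs)\cong\HP_*(\cO(X)\rtimes\C[\Gamma,\natural])\cong
\Big(\bigoplus_{\gamma\in\Gamma}H^*(X^\gamma;\C)\,[\gamma]\Big)^\Gamma ,
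\]
where $\Gamma$ acts on the symbols $[\gamma]$ by conjugation.

For commuting $\gamma,\gamma'$, let $c(\gamma,\gamma')$ be the commutator of $[\gamma']$ and $[\gamma]$. It is a root of unity. By the Lefschetz formula, the Euler characteristic of the above space is
\[
\frac1{|\Gamma|}\sum_{\gamma\gamma'=\gamma'\gamma}c(\gamma,\gamma')\,e(X^\gamma\cap X^{\gamma'}),
\]
where $e$ is the topological Euler characteristic. Each $X^\gamma\cap X^{\gamma'}$ is empty or a coset of a closed subgroup of $X$. So $e$ equals its cardinality if it is finite, and is zero otherwise. The covering group of $X\to T^\fs$ acts freely, so the sum becomes
\begin{equation}\label{eq:Euler}
\frac1{|W^\fs|}\sum_{t\in T^\fs}\ \sum_{(w,w')}c_t(w,w').
\end{equation}
Here $(w,w')$ runs over the commuting pairs in $W^\fs_t$ with no nonzero common fixed tangent vector, and $c_t$ is the commutator for the cocycle at $t$. For $\cO(T^\fs)\rtimes W^\fs$ one gets the same finite sum with every $c_t(w,w')$ replaced by $1$.

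By Proposition~\ref{prop:crit}(2), some commuting pair in $W_\sigma$ has $c_\sigma(w,w')\ne1$. It generates a noncyclic abelian subgroup of $W(G,M)$, which is the Weyl group of type $B_2$ acting on the tangent plane. Such a subgroup contains $-1$, so this pair occurs in \eqref{eq:Euler}. A sum of roots of unity, not all equal to $1$, has real part smaller than the number of terms. This proves the strict inequality.

Morita equivalence and geometric equivalence both preserve periodic cyclic homology \cite[Appendix]{ABPS}, which gives the last assertion.
\end{proof}

\end{document}
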